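\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand\calT{\mathcal{T}}
\newcommand\calU{\mathcal{U}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\tr{\operatorname{tr}}
\newcommand\id{\operatorname{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Isometric embeddings of Teichm\"uller spaces]{An elementary proof that isometric embeddings of Teichm\"uller spaces come from coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benirschke and Serv\'an proved that, for $2g+n\geq 5$, every distance-preserving map from $\calT_{g,n}$ to another Teichm\"uller space is induced, up to orientation, by a branched covering. We give a short proof within classical Teichm\"uller theory. One computation on a single flat surface replaces the algebraicity theorems of Wright and Filip, as well as the theorem of Antonakoudis that isometric embeddings are holomorphic or antiholomorphic.
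\end{abstract}

\maketitle

\section{Introduction}

Write $\calT_{g,n}=\calT(\Sigma,u)$ for the Teichm\"uller space of a closed oriented surface $\Sigma$ of genus $g$ with a set $u$ of $n$ marked points, where $3g-3+n>0$. By Royden \cite{royden} and Earle--Kra \cite{earle-kra}, its isometries come from mapping classes as soon as $2g+n\geq5$. There is a similar description of \emph{isometric embeddings}, that is, of maps between two Teichm\"uller spaces which preserve the Teichm\"uller distance.

Let $h:\Sigma'\to\Sigma$ be an orientation-preserving branched covering with ramification set $R(h)$, and let $v\subset\Sigma'$ be a set of marked points. If $h$ sends $v\cup R(h)$ into $u$, then pulling back complex structures defines a map
\[
G_h:\calT(\Sigma,u)\to\calT(\Sigma',v),
\]
called a \emph{covering construction}. Our purpose is to give a simpler proof of the following theorem of Benirschke and Serv\'an \cite[Thm.~1.1]{BS}.

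\begin{theorem}[\textbf{Isometric embeddings come from coverings}]\label{thm:main}
Let $2g+n\geq5$ and let $f:\calT_{g,n}=\calT(\Sigma,u)\to\calT_{g',n'}=\calT(\Sigma',v)$ be an isometric embedding. After possibly precomposing $f$ with an orientation-reversing mapping class, $f$ is a covering construction $G_h$, and $h^{-1}(u)=v\cup R(h)$.
\end{theorem}

No regularity of $f$ is assumed. From Teichm\"uller theory we use only the standard facts about geodesics and period coordinates listed in Section~\ref{sec:prelim}. The other inputs are textbook results: the theorems of Rademacher, Rad\'o and Baire, Weyl's lemma, Fourier uniqueness, Riemann--Roch and Serre duality. Royden's theorem is not used.

\subsection*{Related work}
The proof in \cite{BS} has three external ingredients. The first is the theorem of Antonakoudis \cite{antonakoudis} that $f$ is holomorphic or antiholomorphic. The second serves to show that the quadratic differentials generating geodesics in the image of $f$ form a vector bundle. It consists of the algebraicity theorems of Wright \cite{wright} and Filip \cite{filip}, which rest on the work of Eskin, Mirzakhani and Mohammadi \cite{EMM}. The third is the classification of linear isometric embeddings between spaces of quadratic differentials by Gekhtman and Greenfield \cite{GG}.

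Totally geodesic complex submanifolds have since been classified by Jia \cite{jia} in dimension at least three, and by Liu and Pu \cite{liu-pu} in dimension two. (The latter report an independent classification by Apisa and Jia.) Both \cite{jia} and \cite{liu-pu} take the vector bundle from \cite{BS} as their starting point, so they depend on the same algebraicity theorems.

The new ingredient here is Proposition~\ref{prop:key}, which replaces the first two ingredients above. It is similar in spirit to Forni's spectral gap \cite{forni}, in that an extremal property singles out the class of the one-form itself, but it involves only a short piece of one geodesic and no dynamics.

Several other ideas are borrowed. The umkehr map, the fact that it is a right inverse of the coderivative, and the plan of deducing linearity from holomorphy are due to \cite{BS}. Recovering the covering from measures on the bicanonical curve is the method of Markovic \cite{markovic}, Earle--Markovic \cite{earle-markovic} and \cite{GG}, based on a theorem of Rudin \cite{rudin}. The variant of Rudin's theorem that we need, Lemma~\ref{lem:fourier}, is contained with the same proof in \cite[Lemmas~2.5 and~2.6]{jia}. The trace map is used to locate marked points in \cite[Appendix]{BS} and in \cite{jia}. We prove all of these steps in the form in which we use them.

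\subsection{Outline of the proof of Theorem~\ref{thm:main}}
Since $f$ sends geodesics to geodesics, it induces a map $F$ on quadratic differentials, the umkehr map. In period coordinates the geodesic flow is $z\mapsto z+t\bar z$, and $F$ commutes with it. Hence, up to a scalar factor, the derivative of $F$ is a \emph{polynomial} in $t$ along each geodesic.

In Section~\ref{sec:key} we consider polynomial vector fields along a geodesic which are tangent to the fibers of the cotangent bundle and have a symmetry under complex conjugation. We show that they point in the direction of the differential itself. Section~\ref{sec:umkehr} applies this three times. Degree one shows that $F$ is locally Lipschitz on a dense open set. Degree three shows that $f$ is holomorphic or antiholomorphic. Degree two shows, in the holomorphic case, that $F$ is holomorphic on that set, and this yields linearity.

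In Section~\ref{sec:geometric} linearity gives a branched covering $f(X)\to X$ for each $X$ in an open set. There are only countably many covering constructions, so one of them is $f$. In particular we never need to know how the coverings vary with $X$.

\section{Preliminaries}\label{sec:prelim}

\subsection*{The Teichm\"uller metric}
We refer to \cite{gardiner,hubbard} for this subsection and the next. Let $\calT$ be a Teichm\"uller space. We regard its points as compact Riemann surfaces with marked points. The cotangent space at $X$ is the space $Q(X)$ of quadratic differentials which are holomorphic except for at most simple poles at the marked points, with the area norm $\|q\|=\int_X|q|$. We write $\pi:Q\calT\to\calT$ for the cotangent bundle.

A Beltrami form $\mu$ defines a tangent vector $[\mu]$ through the pairing $\int_X\mu q$. Every unit tangent vector is of the form $[\mu_q]$, where $q\neq0$ and $\mu_q=\bar q/|q|$. The Teichm\"uller distance comes from a continuous Finsler norm, so in holomorphic charts it is locally bi-Lipschitz to the Euclidean distance.

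\subsection*{Teichm\"uller discs}
Give the unit disc $\Delta$ its hyperbolic metric of curvature $-4$. For $q\neq 0$ and $t\in\Delta$, let $\gamma_q(t)\in\calT$ be the surface with Beltrami coefficient $t\mu_q$. It depends continuously on $(q,t)$. The map $\gamma_q$ is a holomorphic isometric embedding with
\[
\gamma_q'(0)=[\mu_q],\qquad \gamma_{e^{i\theta}q}(t)=\gamma_q(e^{-i\theta}t).
\]
By Teichm\"uller's theorem, two distinct points lie on a unique complete geodesic. Moreover, every isometric embedding of the diameter $(-1,1)\subset\Delta$ into $\calT$ is the restriction of some $\gamma_q$, with $q$ unique up to a positive factor. In particular $\gamma_q(\Delta)$ contains the complete geodesic through any two of its points.

For real $t\in(-1,1)$, let $g_tq$ be the differential obtained by replacing each flat coordinate $\zeta$ of $q=d\zeta^2$ by $\zeta+t\bar\zeta$. This is the geodesic flow, up to scale and a change of time. For real $s$,
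\begin{equation}\label{eq:flow}
\pi(g_tq)=\gamma_q(t),\qquad \gamma_{g_tq}(s)=\gamma_q\Big(\frac{s+t}{1+st}\Big),\qquad \|g_tq\|=(1-t^2)\|q\|.
\end{equation}

\subsection*{Period coordinates}
Let $0\ne q\in Q(X)$. Let $S$ be the connected Riemann surface of $\omega=\sqrt q$; it is $X$ if $q$ is a square, and a double cover of $X$ otherwise. The one-form $\omega$ is holomorphic on $S$. Let $Z\subset S$ be the preimage of the zeros of $q$ and the marked points. Put $H=H^1(S,Z;\CC)$ if $S=X$, and otherwise let $H$ be the anti-invariant part of this group. In both cases $H$ carries a complex conjugation.

The \emph{stratum} of $q$ consists of the differentials with the same orders at the zeros and marked points. We use two standard facts; see \cite{veech,douady-hubbard} and \cite[\S5]{dumas}.

\begin{enumerate}
\item[(P1)] The stratum is a complex submanifold of $Q\calT$, and $z=[\omega]\in H$ is a holomorphic chart on it near $q$. In this chart $g_t$ is the real-linear map $g_tz=z+t\bar z$, the point $\lambda z$ corresponds to $\lambda^2q$, and the area is a real quadratic form $A(z)$.
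\item[(P2)] Call a tangent vector $c\in H$ \emph{vertical at $z$} if $d\pi_z(c)=0$. Such a vector is the class of a holomorphic one-form on $S$.
\end{enumerate}

To recall why (P2) holds, view a vertical vector as an element $\dot q\in Q(X)$. Differentiating the periods of $\sqrt q$ gives $c=[\dot q/2\omega]$. At a point where $q$ has order $k$, tangency to the stratum forces $\dot q$ to have order at least $k$ if the point is marked, and at least $k-1$ if it is an unmarked zero. So $\dot q/2\omega$ has no poles on $S$.

Let $N(q)$ be the number of distinct unmarked zeros of $q\neq0$. Under a small perturbation zeros may split or leave a marked point, but they cannot merge. Thus the bounded function $N$ is lower semicontinuous, and any differential close to $q$ with the same value of $N$ lies in the stratum of $q$. For fixed $X$ and $k$, the set
\begin{equation}\label{eq:algebraic}
\{0\}\cup\{q\in Q(X)\setminus\{0\}: N(q)<k\}
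\end{equation}
is algebraic. Indeed, the effective divisors of a given degree with fewer than $k$ unmarked points in their support form a closed subvariety of a symmetric power of $X$.

\subsection*{Covering constructions}
Suppose that $h:\Sigma'\to\Sigma$ sends $v\cup R(h)$ into $u$. Isotopies of $\Sigma$ relative to $u$ lift to isotopies relative to $h^{-1}(u)$, so $G_h$ is well defined. It is holomorphic because pulling back Beltrami forms is complex-linear. In the language of \cite{BS}, it is a totally marked covering construction followed by a forgetful map.

There are only countably many maps $G_h$ from $\calT(\Sigma,u)$ to $\calT(\Sigma',v)$. Indeed, $G_h$ is determined by a finite cover of $\Sigma\setminus u$, a subset of the preimage of $u$, and an isotopy class of homeomorphisms from $(\Sigma',v)$ to the resulting marked surface.

\section{Polynomial vector fields along a geodesic}\label{sec:key}

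Let $m\geq1$. We call a polynomial $p(t)=c_0+c_1t+\dots+c_mt^m$, with coefficients in $H$ or in $\CC$, \emph{$m$-symmetric} if $c_{m-j}=\bar c_j$ for all $j$. Equivalently,
\[
\overline{p(t)}=t^mp(1/t)\qquad\text{for real }t\neq0.
\]
Real linear combinations of $m$-symmetric polynomials are $m$-symmetric, and the indices add under multiplication. The polynomials $g_tc=c+t\bar c$, $1+t$ and $i(1-t)$ are $1$-symmetric, while $1+t^2$ and $2t$ are $2$-symmetric.

\begin{proposition}\label{prop:key}
Let $z$ be a point in a period chart of any stratum, and let $p$ be an $m$-symmetric polynomial with coefficients in $H$. If $p(t)$ is vertical at $g_tz$ for all small real $t$, then $p(0)\in\CC z$.
\end{proposition}

\begin{proof}
Let $(S,\omega)$ be the surface and one-form belonging to $z$. Those belonging to $g_tz$ are $(S_t,\omega+t\bar\omega)$, where $S_t$ is $S$ with a new complex structure. The identity $S\to S_t$ is bi-Lipschitz, and smooth away from $Z$. By (P2), the class $p(t)$ is represented by a holomorphic form on $S_t$, which we write as
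\[
\alpha_t=a_t\cdot(\omega+t\bar\omega).
\]
On $S$ the form $\alpha_t$ is closed and bounded. The function $a_t$ is smooth on $S\setminus Z$ and lies in $L^2(S,\frac i2\omega\wedge\bar\omega)$. We must show that $a_0$ is constant.

We first show that $a_t$ is a polynomial in $t$. For small real $s$ and $t$,
\begin{equation}\label{eq:gram}
(1-st)\,\langle a_s,a_t\rangle_{L^2}=\frac i2\int_S\alpha_s\wedge\overline{\alpha_t}=\frac i2\int_S p(s)\cup\overline{p(t)}.
\end{equation}
The right side is a polynomial of degree at most $m$ in each variable. It vanishes on the hyperbola $st=1$, because there $\overline{p(t)}=t^mp(s)$ and the cup product is alternating. It is therefore divisible by $1-st$, and so $\langle a_s,a_t\rangle$ is a polynomial of degree less than $m$ in $t$.

Let $\tilde a_t$ be the Lagrange interpolation of $t\mapsto a_t$ at $m$ small real values. Then $a_t-\tilde a_t$ is orthogonal to every $a_s$. As it lies in the span of the $a_s$, it is zero. Hence
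\[
a_t=b_0+b_1t+\dots+b_{m-1}t^{m-1},
\]
with $b_j$ smooth on $S\setminus Z$. Put $b_m=0$.

Next we use that $\alpha_t$ is closed. A coordinate $\zeta$ with $\omega=d\zeta$ is unique up to translation, so $\partial=\partial/\partial\zeta$ and $\bar\partial=\partial/\partial\bar\zeta$ are commuting operators defined on all of $S\setminus Z$. The equation $d\alpha_t=0$ reads $\bar\partial a_t=t\,\partial a_t$, that is,
\[
\bar\partial b_0=0,\qquad \partial b_j=\bar\partial b_{j+1}\quad(0\leq j<m).
\]
So $b_0$ is holomorphic and $\partial^mb_0=\bar\partial^{\,m}b_m=0$.

Suppose that $b_0$ is not constant, and let $j\geq1$ be maximal with $\partial^jb_0\not\equiv0$. Since $S\setminus Z$ is connected, $\partial^jb_0$ is a constant $\kappa\neq0$. Then $\kappa\omega=d(\partial^{j-1}b_0)$ is exact on $S\setminus Z$. This is impossible, because a nonzero holomorphic one-form on a compact surface has a nonzero period. Thus $a_0=b_0$ is constant and $p(0)=[a_0\omega]=a_0z$.
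\end{proof}

\section{Regularity of the umkehr map}\label{sec:umkehr}

In this section $f:\calT\to\calT'$ is any isometric embedding of Teichm\"uller spaces. We recall the map denoted by $f_!$ in \cite{BS}.

\begin{definition}
For $0\neq q\in Q(X)$, let $F(q)\in Q(f(X))$ be the unique differential with
\[
f\circ\gamma_q=\gamma_{F(q)}\ \text{ on }(-1,1)\qquad\text{and}\qquad\|F(q)\|=\|q\|.
\]
Put $F(0)=0$. We call $F:Q\calT\to Q\calT'$ the \emph{umkehr map}.
\end{definition}

The map $F$ is continuous: if $q_j\to q$, then $F(q_j)$ stays in a compact set, and every limit point satisfies the conditions defining $F(q)$. By the definition and \eqref{eq:flow},
\begin{equation}\label{eq:equivariance}
\pi\circ F=f\circ\pi,\qquad F\circ g_t=g_t\circ F.
\end{equation}
At every point where $f$ is differentiable we also have
\begin{equation}\label{eq:df}
df[\mu_q]=[\mu_{F(q)}].
\end{equation}

The function $\nu(q)=N(q)+N(F(q))$ on nonzero differentials is bounded, integer-valued and lower semicontinuous. Let $\calU\subset Q\calT$ be the open set on which $\nu$ is locally constant. It contains every local maximum of $\nu$, so it is dense.

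Near a point of $\calU$ both summands of $\nu$ are constant, by semicontinuity. So a whole neighborhood in $Q\calT$ lies in one stratum and is mapped into one stratum. There we use period coordinates, and view $F$ as a map from an open subset of $H$ to the corresponding space $H'$ for the target. For small $t$, the second equation in \eqref{eq:equivariance} becomes $F(z+t\bar z)=F(z)+t\overline{F(z)}$.

\begin{lemma}\label{lem:lipschitz}
The map $F$ is locally Lipschitz on $\calU$. If $f$ is smooth, then $F$ is smooth on $\calU$.
\end{lemma}

\begin{proof}
Let $q\in\calU$ and let $w\in H'$ be the coordinate of $F(q)$. Suppose that $c\in H'$ is killed by the derivatives at $w$ of the area $A$ and of $\pi\circ g_t$ for all small $t$. Then $g_tc$ is vertical at $g_tw$, so $c=\kappa w$ by Proposition~\ref{prop:key} with $m=1$. Since $dA(c)=0$, the number $\kappa$ is imaginary. But for $t\neq0$ the curve $\theta\mapsto\pi g_t(e^{i\theta}w)=\gamma_{F(q)}(e^{-2i\theta}t)$ has nonzero velocity. Hence $c=0$.

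Since $H'$ is finite-dimensional, there are small $t_1,\dots,t_k$ such that $E=(A,\pi g_{t_1},\dots,\pi g_{t_k})$ is an immersion at $w$. Thus $E$ has a smooth left inverse near $w$. By \eqref{eq:equivariance},
\[
E\circ F=(A,\ f\circ\pi g_{t_1},\ \dots,\ f\circ\pi g_{t_k}).
\]
This map is locally Lipschitz, and smooth if $f$ is. As $F$ is continuous, composing with the left inverse of $E$ recovers $F$ near $q$.
\end{proof}

Suppose that $F$ is differentiable at $z$, with real-linear derivative $L:H\to H'$. By \eqref{eq:equivariance} it is then differentiable at $g_tz$ for small $t$, with derivative $L_t=g_tLg_t^{-1}$. Since $g_{-t}g_t=(1-t^2)\id$, we get
\begin{equation}\label{eq:transport}
(1-t^2)L_t=g_t\,L\,g_{-t}.
\end{equation}
Our first application is a new proof of a theorem of Antonakoudis \cite{antonakoudis}.

\begin{proposition}\label{prop:holomorphic}
The map $f$ is holomorphic or antiholomorphic.
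\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lipschitz} and Rademacher's theorem, $F$ is differentiable at almost every point $z$ of a chart in $\calU$. The curve $\theta\mapsto e^{i\theta}g_tz$ lies in one fiber of $\pi$, and hence so does its image under $F$. Thus $L_t(ig_tz)$ is vertical at $g_tF(z)$. We have $g_{-t}(ig_tz)=(1+t^2)\,iz+2t\,i\bar z$, so \eqref{eq:transport} gives
\[
(1-t^2)L_t(ig_tz)=(1+t^2)\,g_tL(iz)+2t\,g_tL(i\bar z).
\]
This polynomial is $3$-symmetric. By Proposition~\ref{prop:key}, $L(iz)\in\CC F(z)$.

It follows that the locally Lipschitz map $z\mapsto[F(z)]\in\PP H'$ is constant on almost every arc $\theta\mapsto e^{i\theta}z$ in the chart, and by continuity on every such arc. So for each $q\in\calU$ we have $F(e^{i\theta}q)\in\CC F(q)$ for all small $\theta$. This means that $f$ maps an open sector of the disc $\gamma_q(\Delta)$ into the disc $\gamma_{F(q)}(\Delta)$. Every point of the first disc lies on a geodesic through two points of the sector, so $f$ maps the entire first disc into the second.

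Now $\gamma_{F(q)}^{-1}\circ f\circ\gamma_q$ is an isometry of $\Delta$ fixing $(-1,1)$ pointwise. It is the identity or complex conjugation, and accordingly $F(iq)=\pm iF(q)$. Since $\calU$ is dense, this holds for every $q\neq0$. Since the set of nonzero differentials is connected, the sign is constant.

As $\mu_{iq}=-i\mu_q$, equation \eqref{eq:df} shows that $df$ is either complex-linear wherever it exists, or antilinear wherever it exists. The map $f$ is locally Lipschitz, so Weyl's lemma finishes the proof.
\end{proof}

An orientation-reversing mapping class acts on $\calT$ as an antiholomorphic isometry. We therefore assume from now on that $f$ is holomorphic.

Let $Y=f(X)$ and let $P:Q(Y)\to Q(X)$ be the coderivative of $f$. Equation \eqref{eq:df} says that
\begin{equation}\label{eq:pairing}
\int_X\mu_q\,P\phi=\int_Y\mu_{F(q)}\,\phi\qquad\text{for all }\phi\in Q(Y)\text{ and }0\neq q\in Q(X).
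\end{equation}
Taking $q=P\phi$ shows that $\|P\phi\|\leq\|\phi\|$. Taking $\phi=F(q)$ then gives $\int_X\mu_q\,PF(q)=\|q\|\geq\|PF(q)\|$. This forces the meromorphic function $PF(q)/q$ to be nonnegative, hence constant, and the constant must be $1$. Thus
\begin{equation}\label{eq:inverse}
P\circ F=\id.
\end{equation}

\begin{proposition}[Linearity of $F$]\label{prop:linear}
There is a nonempty open set $W\subset\calT$ such that $F:Q(X)\to Q(f(X))$ is complex-linear for every $X\in W$.
\end{proposition}

\begin{proof}
We first show that $F$ is holomorphic on $\calU$, where it is smooth by Lemma~\ref{lem:lipschitz}. Let $q\in\calU$ have coordinate $z$, and let $e=\bar e\in H$ be a real vector. Both $\pi$ and $\pi\circ F=f\circ\pi$ are holomorphic, so $L_t(ie)-iL_t(e)$ is vertical at $g_tF(z)$. We have $g_{-t}(ie)=(1+t)ie$ and $g_{-t}e=(1-t)e$, so \eqref{eq:transport} gives
\[
(1-t^2)\big(L_t(ie)-iL_t(e)\big)=(1+t)\,g_tL(ie)-i(1-t)\,g_tL(e).
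\]
This polynomial is $2$-symmetric. By Proposition~\ref{prop:key}, $L(ie)-iL(e)=\kappa F(z)$ for some $\kappa\in\CC$. As a tangent vector to the fiber $Q(Y)$, this is $2\kappa F(q)$.

The coderivatives form a holomorphic bundle map $P:f^*Q\calT'\to Q\calT$, and we may view $F$ as a map into $f^*Q\calT'$. By \eqref{eq:inverse}, the complex-linear map $dP$ sends $L(ie)-iL(e)$ to $ie-ie=0$. It also sends the vector $2\kappa F(q)$ to $2\kappa q$. Hence $\kappa=0$. As this holds for every real $e$, the map $L$ is complex-linear. So $F$ is holomorphic on $\calU$.

The set where $\nu$ attains its global maximum is open and contained in $\calU$. Let $W$ be its image under $\pi$. Fix $X\in W$ and a maximum point $q_0\in Q(X)$, and put $Y=f(X)$. Since the sets \eqref{eq:algebraic} are algebraic, there is a polynomial $D$ on $Q(X)$ with $D(q_0)\neq0$ which vanishes at $0$ and wherever $N<N(q_0)$. Choose $D'$ on $Q(Y)$ in the same way for $F(q_0)$, and put
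\[
\delta(q)=D(q)\,D'(F(q)),\qquad q\in Q(X).
\]
If $\delta(q)\neq0$, then $\nu(q)\geq\nu(q_0)$, so $q\in\calU$. Thus $\delta$ is continuous on $Q(X)$ and holomorphic away from its own zero set. By Rad\'o's theorem, such a function is holomorphic everywhere.

The continuous map $F|_{Q(X)}$ is therefore holomorphic outside the proper analytic subset $\{\delta=0\}$. By Riemann's extension theorem it is entire. Since $\|F(q)\|=\|q\|$, the Cauchy estimates show that it is linear.
\end{proof}

\section{Isometric embeddings come from coverings}\label{sec:geometric}

We now extract a branched covering from \eqref{eq:pairing}. The tool is the following relative of Rudin's equimeasurability theorem \cite{rudin}; see also \cite[\S2.3]{jia}. Put $\chi(\zeta)=\bar\zeta/|\zeta|$ for $\zeta\in\CC\setminus\{0\}$, and $\chi(0)=0$.

\begin{lemma}\label{lem:fourier}
Let $\sigma$ be a finite complex measure on $\CC^r$. If $\int\chi\circ\ell\,d\sigma=0$ for every complex affine function $\ell$, then $\sigma=0$.
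\end{lemma}

\begin{proof}
Suppose first that $r=1$, so that $\chi*\sigma=0$. We have $\partial\chi/\partial\bar\zeta=1/(2|\zeta|)$, and the Fourier transform of $1/|\zeta|$ is a nonzero multiple of itself. So $\hat\chi$ is smooth and nowhere zero away from the origin. Every $\varphi$ with $\hat\varphi\in C_c^\infty(\CC\setminus\{0\})$ is therefore of the form $\psi*\chi$ with $\psi$ a Schwartz function, and then $\varphi*\sigma=\psi*(\chi*\sigma)=0$. Thus the continuous function $\hat\sigma$ vanishes away from the origin, and $\sigma=0$.

For general $r$, it follows that $\ell_*\sigma=0$ for every complex-linear $\ell$. Every real-linear functional is the real part of such an $\ell$, so again $\hat\sigma=0$.
\end{proof}

For the rest of the paper $\calT=\calT_{g,n}$ with $2g+n\geq5$. For a nonconstant holomorphic map $h:Y\to X$, the trace $\tr_h\phi$ of a meromorphic quadratic differential $\phi$ on $Y$ is the sum of its pullbacks under the local inverses of $h$. It is meromorphic on $X$.

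\begin{proposition}\label{prop:cover}
Let $X\in W$ and $Y=f(X)$. There is a nonconstant holomorphic map $h:Y\to X$ with
\[
h^*Q(X)\subset Q(Y)\qquad\text{and}\qquad\tr_hQ(Y)\subset Q(X).
\]
\end{proposition}

\begin{proof}
Choose a basis $q_0,\dots,q_r$ of $Q(X)$, put $q_j'=F(q_j)$, and consider the holomorphic maps
\[
\Phi=[q_0:\dots:q_r]:X\to\PP^r,\qquad\Psi=[q_0':\dots:q_r']:Y\to\PP^r.
\]
The line bundle $K_X^2(u)$ has degree $4g-4+n\geq2g+1$, so it is very ample and $\Phi$ is an embedding. Outside finite sets, both maps take values in the affine chart $\CC^r$ where the first coordinate is $1$.

Let $q=\sum c_jq_j\ne0$ and $\ell(\zeta)=c_0+c_1\zeta_1+\dots+c_r\zeta_r$. Then $\mu_q=\chi(\ell\circ\Phi)\,\mu_{q_0}$. Since $F$ is linear, also $\mu_{F(q)}=\chi(\ell\circ\Psi)\,\mu_{q_0'}$. By \eqref{eq:pairing} and Lemma~\ref{lem:fourier}, we get an equality of measures
\begin{equation}\label{eq:measures}
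\Phi_*(\mu_{q_0}\,P\phi)=\Psi_*(\mu_{q_0'}\,\phi)\qquad\text{for all }\phi\in Q(Y).
\end{equation}

For $\phi=q_0'$ this reads $\Phi_*|q_0|=\Psi_*|q_0'|$, by \eqref{eq:inverse}. Comparing supports in $\PP^r$ gives $\Phi(X)=\Psi(Y)$. So $h=\Phi^{-1}\circ\Psi$ is holomorphic and surjective. By construction $F(q)=\lambda\,h^*q$ for all $q$, where $\lambda$ is the meromorphic function $q_0'/h^*q_0$. The equality $h_*|q_0'|=|q_0|$ says that
\[
\sum_{h(y)=x}|\lambda(y)|=1
\]
for almost every $x$. Hence $\lambda$ is bounded, and so it is a nonzero constant. This proves the first inclusion.

We now have $\mu_{q_0'}=\chi(\lambda)\,h^*\mu_{q_0}$, so \eqref{eq:measures} becomes $\mu_{q_0}P\phi=\chi(\lambda)\,\mu_{q_0}\tr_h\phi$. Thus $\tr_h\phi$ is a constant multiple of $P\phi\in Q(X)$.
\end{proof}

\begin{lemma}\label{lem:marked}
Let $u\subset X$ and $v\subset Y$ be the marked points. The map $h$ of Proposition~\ref{prop:cover} satisfies $h^{-1}(u)=v\cup R(h)$.
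\end{lemma}

\begin{proof}
Since $K_X^2(u)$ is very ample, each point of $u$ is a pole of some $q\in Q(X)$. Its unramified preimages are poles of $h^*q\in Q(Y)$, so they are marked. Hence $h^{-1}(u)\subset v\cup R(h)$.

Conversely, suppose that $x\notin u$ and that $h^{-1}(x)$ meets $v\cup R(h)$. Let $\eta$ be a nowhere vanishing holomorphic vector field near $x$, and let $\tilde\eta$ be its meromorphic lift to a neighborhood of $h^{-1}(x)$. The lift has a pole at each ramification point and is nonzero at the other points. So, as a section of $K_Y^{-1}(-v)$, it has at least one pole. For every $\phi\in Q(Y)=H^0(K_Y^2(v))$,
\[
\sum_{h(y)=x}\operatorname{Res}_y(\phi\,\tilde\eta)=\operatorname{Res}_x(\eta\,\tr_h\phi)=0,
\]
because $\tr_h\phi\in Q(X)$ is holomorphic at $x$. By Serre duality, $K_Y^{-1}(-v)$ has a global meromorphic section $\xi$ with the same principal parts as $\tilde\eta$ along $h^{-1}(x)$, and no other poles. In particular $\xi\neq0$.

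For $q\in Q(X)$, consider the meromorphic function $(h^*q)(\xi,\xi)$ on $Y$. It is holomorphic away from $h^{-1}(x)$, since $h^*q\in Q(Y)$ and $\xi$ vanishes at the marked points there. It is holomorphic near $h^{-1}(x)$, since $q$ is holomorphic at $x$ and $dh(\xi)=\eta\circ h+dh(\xi-\tilde\eta)$ has no pole. So it is constant. This gives an injective linear map $Q(X)\to\CC$, contradicting $\dim Q(X)=3g-3+n\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:holomorphic} we may assume that $f$ is holomorphic. Let $X\in W$. Using the markings of $X$ and $f(X)$, regard the map of Proposition~\ref{prop:cover} as a branched covering $h:\Sigma'\to\Sigma$. By Lemma~\ref{lem:marked} it satisfies $h^{-1}(u)=v\cup R(h)$. So $G_h$ is defined, and $G_h(X)=f(X)$ because $h:f(X)\to X$ is holomorphic.

Thus $W$ is covered by countably many closed sets $\{f=G_h\}$, each with $h^{-1}(u)=v\cup R(h)$. By Baire's theorem one of them has an interior point. Both $f$ and $G_h$ are holomorphic and $\calT_{g,n}$ is connected, so $f=G_h$.
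\end{proof}

\end{document}
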